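\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{Irregular Pisot numbers below two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Amara and Talmoudi, for each $\delta>0$ all but finitely many Pisot numbers in $(1,2-\delta)$ are regular, that is, roots of polynomials from an explicit list. We extend this description up to the point $2$. We show that $(1,2)$ contains infinitely many irregular Pisot numbers, which answers a question recorded by Hare and Sidorov, and that all but finitely many of them lie in finitely many one-parameter families. Consequently, the number of irregular Pisot numbers of degree at most $d$ has exact order $d$, whereas the number of regular ones grows at least quadratically. We also determine the limit points of the conjugates of the Pisot numbers below $2$.
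\end{abstract}

\maketitle

\section{Introduction, motivation and main results}

\subsection{Introduction and motivation}

A real algebraic integer $\theta>1$ is called a \emph{Pisot number} if its other conjugates lie in the open unit disc $\D$. Salem \cite{Sa} proved that these numbers form a closed set, and Siegel \cite{Si} found the smallest one. Dufresnoy and Pisot \cite{DP} listed all of them up to the first limit point, the golden mean. The first limit point of limit points is $2$, as was shown by Grandet-Hugot \cite{GH}. See \cite{Be} for an account of this theory.

The limit points in $(1,2)$ were found by Amara \cite{Am}. They are the Pisot numbers with minimal polynomials
\[
\Phi_r=x^{r+1}-2x^r+x-1,\qquad \Psi_r=x^{r+1}-x^r-\dots-x-1,\qquad X=x^4-x^3-2x^2+1,
\]
where $r\ge1$. Talmoudi \cite{Ta} described the Pisot numbers close to these points by means of the polynomials
\begin{equation}\label{eq:regular}
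\begin{gathered}
\Phi_rx^n\pm(x^r-x^{r-1}+1),\qquad \Phi_rx^n\pm(x^r-x+1),\qquad \Phi_rx^n\pm(x^r+1)(x-1),\\
\Psi_rx^n\pm(x^{r+1}-1),\qquad \Psi_rx^n\pm(x^r-1)/(x-1),\\
Xx^n\pm(x^3+x^2-x-1),\qquad Xx^n\pm(x^4-x^2+1).
\end{gathered}
\end{equation}
A Pisot number in $(1,2)$ is called \emph{regular} if it is one of the limit points or a root of a polynomial in \eqref{eq:regular}, for some $r,n\ge1$. Otherwise it is called \emph{irregular}.

This division underlies much of the work on Pisot numbers as bases of expansions with digits $0$ and $1$; see for instance \cite{AFH,Pa}. One treats the regular numbers symbolically and lists the irregular ones with Boyd's algorithm \cite{Bo1,Bo2}. The algorithm deals with one limit point at a time, and so it does not reach $2$. Hare and Sidorov \cite{HS} report $760$ irregular Pisot numbers below $1.933$, and they record as open the question of whether there are only finitely many in $(1,2)$. They also ask what the limit points of the conjugates of Pisot numbers look like.

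Here we describe the Pisot numbers in a left neighbourhood of $2$. This answers the first question, and it answers the second for the interval $(1,2)$.

\subsection{Main results}

Let $F\in\Z[x,y]$ be of the form
\begin{equation}\label{eq:family}
F(x,y)=x^{b}(x-2)y^m+(\text{terms of lower degree in }y),\qquad b\ge0,\ m\ge1.
\end{equation}
The \emph{one-parameter family} defined by $F$ is the set of real roots $\theta>1$ of the non-zero polynomials among $F(x,x^n)$, $n\ge1$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following hold.
\begin{enumerate}
\item There are infinitely many irregular Pisot numbers in $(1,2)$.
\item All but finitely many of them lie in a finite union of one-parameter families.
\item For all $d\ge1$, the number of those of degree at most $d$ lies between $2d-C$ and $Cd$.
\item For all $d\ge1$, the number of regular Pisot numbers of degree at most $d$ is at least $d^2/4-Cd$.
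\end{enumerate}
\end{theorem}

Thus the proportion of irregular numbers among the Pisot numbers in $(1,2)$ of degree at most $d$ is $O(1/d)$. The lower bounds use only the classical construction of Pisot numbers near a limit point. The substance of the theorem is part (2), together with the resulting upper bound in part (3). These come from Theorem~\ref{thm:near2} below, which is a counterpart, at the point $2$, of the following result.

\begin{theorem}[\cite{Am,Ta}; see also \cite{HS}]\label{thm:AT}
Every limit point of Pisot numbers in $(1,2)$ has a neighbourhood in which each other Pisot number is a root of a polynomial in \eqref{eq:regular} built from the minimal polynomial of that limit point. In particular, for each $\delta>0$ only finitely many irregular Pisot numbers lie in $(1,2-\delta]$.
\end{theorem}

For a polynomial $P$ write $P^*(z)=z^{\deg P}P(1/z)$. If $\theta\in(1,2)$ is a Pisot number with minimal polynomial $P$, then $P(0)=\pm1$, and we set
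\[
f_\theta(z)=\frac{P(z)}{P(0)P^*(z)}=1+u_1z+u_2z^2+\dots\in\Z[[z]].
\]
An \emph{interlacing pair} consists of non-constant coprime polynomials $U,V\in\Z[z]$, with $U(0)=V(0)=1$, whose zeros are simple, are roots of unity, and alternate around the unit circle $\T$.

\begin{theorem}\label{thm:near2}
There exist $\delta>0$, a finite set $\mathcal I$ of interlacing pairs and a finite set $\mathcal F$ of one-parameter families such that every Pisot number $\theta\in(2-\delta,2)$ satisfies one of the following.
\begin{enumerate}
\item $(u_1,u_2)=(2,3)$ and $\theta$ is a root of $x^n(x-2)+x^2-1$ for some $n$.
\item $(u_1,u_2)=(1,3)$ and $\theta$ is a root of $x^n(x-2)+x^2-x+1$ for some $n$.
\item $(u_1,u_2)=(2,4)$, and either $\theta$ is regular or $(\theta-1)U(\theta^{-n})=V(\theta^{-n})$ for some $n$ and some $(U,V)\in\mathcal I$.
\item $(u_1,u_2)=(1,2)$, and either $\theta$ is regular or it belongs to a family in $\mathcal F$.
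\end{enumerate}
\end{theorem}

Interlacing pairs were classified by Beukers and Heckman \cite{BH}, and McKee and Smyth \cite{MS} used them to construct Pisot numbers. Our argument runs in the opposite direction. In cases (3) and (4) we attach to $\theta$ an integer sequence which is positive definite, or nearly so. We split this sequence into sparse pieces with the quantitative idempotent theorem of Green and Sanders \cite{GS}. We then show that, whenever more than one parameter is involved, the outcome is one of the five kinds of polynomial in the first two lines of \eqref{eq:regular}.

The proof uses compactness. It gives no value for $\delta$, and we do not list the families in $\mathcal F$.

The first step of the proof also yields the following. Hare and Sidorov \cite{HS} had studied the limits of conjugates along the regular families, and had shown that every point of $\T$ is such a limit.

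\begin{corollary}\label{cor:conj}
The limit points in $\D$ of the set of conjugates of Pisot numbers in $(1,2)$ are exactly the zeros in $\D$ of the trinomials $x^r-x+1$ and $x^r-x^{r-1}+1$ with $r\ge3$.
\end{corollary}

\subsection{Outline}

Section~\ref{sec:aux} introduces the sequences attached to a Pisot number and collects the auxiliary results. Theorem~\ref{thm:near2} and Corollary~\ref{cor:conj} are proved in Section~\ref{sec:near2}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Definitions and auxiliary results}\label{sec:aux}

\subsection{The function $f_\theta$}

Let $\theta\in(1,2)$ be a Pisot number of degree $d$. A Pisot number conjugate to its inverse is a root of $x^2-ax+1$ with $a\ge3$, so $1/\theta$ is not a conjugate of $\theta$. Hence $f=f_\theta$ is a rational function of degree $d$. It satisfies $f(1/z)=1/f(z)$ and has modulus $1$ on $\T$. In $\D$ it has $d-1$ zeros, namely the other conjugates of $\theta$, and one simple pole, at $1/\theta$. Put
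\[
E(z)=\frac{1-\theta z}{\theta-z},\qquad B=fE.
\]
Then $E$ is an automorphism of $\D$ and $B$ is a finite Blaschke product. We have $u_1\ne0$. Indeed, otherwise $B$ and $E$ would agree to first order at $0$, and the Schwarz--Pick lemma would give $B=E$.

We use Rouch\'e's theorem in the following form. Let $g,h$ be holomorphic near $\overline{\D}$, with $g\neq0$ and $|h|\le|g|$ on $\T$, and with $g+h\not\equiv0$. Then $g+h$ has at most as many zeros in $\D$ as $g$. (Consider $g+th$ and let $t\uparrow1$.) The next lemma is the classical construction mentioned above; compare \cite{Be}.

\begin{lemma}\label{lem:construct}
Let $F=x^nG+H$, where $G$ is the minimal polynomial of a Pisot number, $H\in\Z[x]$, $\deg H<n+\deg G$, and $|H|\le|G|$ on $\T$. Suppose that $F(0)=\pm1$, that $F\ne\pm F^*$, and that $F$ has a root $\theta\in(1,2)$. Then $\theta$ is a Pisot number, $F$ is the product of its minimal polynomial and cyclotomic polynomials, and $f_\theta=F/(F(0)F^*)$.
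\end{lemma}

\begin{proof}
By Rouch\'e's theorem $F^*$ has at most one zero in $\D$. By Kronecker's theorem $F=PQ$, where $P$ is the minimal polynomial of $\theta$ and $Q$ is a product of cyclotomic polynomials. As $Q=\pm Q^*$, we have $P\ne\pm P^*$, so $P$ has no zero on $\T$. All assertions follow.
\end{proof}

The inequality $|H|\le|G|$ will be supplied by the following identities on $\T$, which are checked by expanding both sides:
\begin{equation}\label{eq:pyth}
\begin{aligned}
|x-2|^2&=|x^2-1|^2+|x^2-x+1|^2,\\
|\Phi_r|^2&=|x^r-x+1|^2+|(x^r+1)(x-1)|^2,\qquad |x^r-x+1|=|x^r-x^{r-1}+1|,\\
|\Psi_r|^2&=|x^{r+1}-1|^2+|(x^r-1)/(x-1)|^2 .
\end{aligned}
\end{equation}

\subsection{The four limits at $2$}

In what follows $(\theta_j)$ is a sequence of Pisot numbers in $(1,2)$ with $\theta_j\to2$. We pass to subsequences freely and often omit the index $j$.

If a trigonometric polynomial is non-negative and not identically zero, then its other coefficients are strictly smaller in modulus than its constant term. In particular, if it has integer coefficients and constant term $1$, then it is constant.

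The next lemma is an instance of the compactness argument of \cite{Sa,DP}; see \cite{GH,Am} for its use at the limit points up to $2$.

\begin{lemma}\label{lem:four}
Along a subsequence, $B\to A/(2-z)$ locally uniformly in $\D$ and $f\to A/(1-2z)$ coefficientwise, where $A$ is one of
\[
1-z^2,\qquad 1-z+z^2,\qquad 1,\qquad 1-z.
\]
For large $j$ the pair $(u_1,u_2)$ is then $(2,3)$, $(1,3)$, $(2,4)$ or $(1,2)$, respectively.
\end{lemma}

\begin{proof}
By Montel's theorem we may assume that $B$ converges locally uniformly. Write the limit as $A/(2-z)$. Then $f\to A/(1-2z)$ coefficientwise, so $A\in\Z[[z]]$ and $A(0)=1$. As $A$ is bounded in $\D$, it is a polynomial, and
\[
\Delta=5-2z-2z^{-1}-|A|^2\ge0\quad\text{on }\T.
\]
In particular $|A(1)|\le1$, and the squares of the coefficients of $A$ sum to at most $5$. If some coefficient has modulus $2$, then $\Delta=0$ and $A=1-2z$, contrary to $u_1\neq0$. So $A$ has $p\le5$ non-zero coefficients, each equal to $\pm1$, and $\Delta$ has constant term $5-p$.

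If $p\ge4$, then $\Delta$ is constant, which is impossible because $\deg A\ge3$. If $p=2$, then $A=1-z^m$, and $\Delta(e^{i\pi/m})\ge0$ gives $m\le2$.

If $p=3$, the coefficient of $z$ in $\Delta$ is at least $-1$, so two adjacent coefficients of $A$ have opposite signs. Up to sign and reversal, $A=1-z+\eps z^m$ with $m\ge2$ and $\eps=\pm1$. Then
\[
\Delta(e^{it})=4\sin(t/2)\bigl(\sin(t/2)+\eps\sin((2m-1)t/2)\bigr).
\]
Unless $(m,\eps)=(2,1)$, there is $t\in(0,\pi)$ with $\eps\sin((2m-1)t/2)=-1$, and there $\Delta<0$. Hence $A=1-z+z^2$.
\end{proof}

\subsection{Integer sequences attached to a Pisot number}

Let $g$ be a non-constant real rational function with $|g|=1$ on $\T$. Give a solution $\zeta$ of $g=1$ the \emph{index} $1$ (respectively $-1$) if $\zeta\in\T$ and $\arg g$ increases (respectively decreases) through a multiple of $2\pi$ at $\zeta$. Give all other solutions the index $0$. The indices add up to the winding number of $g$ on $\T$, and the multiplicities add up to $\deg g$. Call $\zeta$ \emph{ordinary} if it is simple and has index $1$. At an ordinary solution, $(1+g)/(1-g)$ has the same principal part as $m(\zeta+z)/(\zeta-z)$ for some $m>0$.

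Let $R$ be a real rational function, holomorphic at $0$, with $R(1/z)=-R(z)$. The \emph{sequence of $R$} is defined by
\[
R(z)=c_0/2+\sum_{k\ge1}c_kz^k,\qquad c_{-k}=c_k.
\]
The formal series $\sum_{k\in\Z}c_kz^k$ is the difference between the expansions of $R$ at $0$ and at $\infty$. So partial fractions give, for all $k\in\Z$,
\begin{equation}\label{eq:partial}
c_k=\sum_\zeta p_\zeta(k)\zeta^{-k}.
\end{equation}
Here $\zeta$ runs over the poles of $R$, and $p_\zeta$ is a polynomial of degree less than the order of the pole. A term $m(\zeta+z)/(\zeta-z)$ contributes $2m\zeta^{-k}$. A bounded integer sequence of the form \eqref{eq:partial} is periodic, since it satisfies a linear recurrence which can be run in both directions.

Every periodic sequence can be written uniquely as a finite sum $c_k=\sum_\zeta\mu(\zeta)\zeta^{-k}$ over roots of unity. We call periodic integer sequences $c^{(j)}$ \emph{asymptotically positive} if $c_0^{(j)}$ is bounded and
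\[
\sum_\zeta\operatorname{dist}\bigl(\mu_j(\zeta),[0,\infty)\bigr)\longrightarrow0 .
\]

\begin{lemma}\label{lem:three}
Suppose that $A=1-z$. For large $j$ there are periodic, positive definite integer sequences $c=c^{(j)}$, with $\sum_kc_kz^k\to3-z-z^{-1}$ coefficientwise, such that
\begin{equation}\label{eq:theta3}
\sum_{k\ge2}c_k\theta^{-k}=\theta-2 .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
R=\frac1z-z+\frac12\,\frac{1+f}{1-f}=\frac1z-z-\frac12-\frac1{f-1}.
\]
Since $u_1=1$, this function is holomorphic at $0$ and its sequence $c$ is integral. We have $R\to\frac32-z$ coefficientwise. Evaluating $R$ at the pole $1/\theta$ of $f$ gives $R(1/\theta)=\theta-1/\theta-\frac12$.

The function $f$ has degree $d$ and winding number $d-2$, and $f(0)=f(\infty)=1$. Hence all other solutions of $f=1$ are ordinary. These are the only poles of $R$. So $c$ is positive definite by \eqref{eq:partial}, and therefore bounded and periodic. The value of $R(1/\theta)$ now gives \eqref{eq:theta3}.
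\end{proof}

When $A=1$ we need a different function, and a possible pole in $\D$ has to be excluded.

\begin{lemma}\label{lem:two}
Suppose that $A=1$. For large $j$ there are periodic integer sequences $c=c^{(j)}$, asymptotically positive and with $\sum_kc_kz^k\to2$ coefficientwise, such that
\begin{equation}\label{eq:theta2}
\sum_{k\ge1}c_k\theta^{-k}=\frac{2-\theta}{\theta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the sequence of
\[
R=\frac{1+z^2f}{(1-z)(1+zf)}=\frac12\,\frac{1+z}{1-z}+\frac12\,\frac{1-zf}{1+zf}.
\]
It is integral, $R\to1$ coefficientwise, and $R(1/\theta)=1/(\theta-1)$.

\emph{Step 1: the exceptional pole.} The function $g=-zf$ has degree $d+1$ and winding number $d-1$. So multiplicity minus index, summed over the solutions of $g=1$, equals $2$. For a solution on $\T$ this difference is even. The set of solutions is invariant under $z\mapsto1/z$ and under complex conjugation. Thus all solutions are ordinary, except for either a pair of simple real solutions $x,1/x$ with $0<|x|<1$, or one solution $x=\pm1$ of multiplicity at most $3$.

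We claim that $x\to1$. At $-1$ the derivative of $\arg g$ along $\T$ is
\[
|(zB)'(-1)|-|E'(-1)|\ge1-\frac{\theta-1}{\theta+1}>0,
\]
so $x\ne-1$. If $|x|<1$, then $E(x)=-xB(x)$. Since $E(x)>|x|$ for $-1<x\le0$, we get $x>0$. Finally, $E+zB\to(1-z)/(2-z)$, which has no zero in $\D$. The claim follows.

For real Laurent polynomials $p,p'$ put $[p,p']=\sum_{i,l}p_ip'_lc_{i-l}$. If $(z-x)^2$ divides $p$ and $p'$, then the exceptional poles contribute nothing to $[p,p']$ through \eqref{eq:partial}. Hence this form is positive semi-definite on the multiples of $(z-x)^2$.

\emph{Step 2: for each fixed $T\ge5$ and all large $j$,}
\begin{equation}\label{eq:window}
\sum_{K-T<k\le K}c_k^2\le4\qquad\text{for all }K\ge T.
\end{equation}
Suppose that this fails for infinitely many $j$, and let $K=K_j$ be the first index at which it fails. Then $K_j\to\infty$. Let $\|\cdot\|$ denote the $\ell^2$-norm of the coefficients. For fixed $p,p'$ and large $j$, the Cauchy--Schwarz inequality gives
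\begin{equation}\label{eq:CS}
\bigl|[z^K(z-x)^2p,(z-x)^2p']\bigr|\le2\,\|(z-x)^2p\|\,\|(z-x)^2p'\|,
\end{equation}
because $c_0=2$ and each $c_k$ with fixed $k\neq0$ is eventually zero.

For fixed $k<0$ we have $|c_{K+k}|\le2$ for large $j$. With $p=z^k$ and $p'=1$, the form in \eqref{eq:CS} is a combination of $c_{K+k-2},\dots,c_{K+k+2}$ with bounded coefficients, the last of which is $x^2$. By induction, $c_{K+k}$ is bounded in $j$ for every fixed $k$. Along a subsequence, $c_{K+k}\to v_k\in\Z$ for all $k$, and
\[
\Bigl|\sum_{i,l}p_ip'_lv_{i-l}\Bigr|\le2\|p\|\|p'\|\qquad\text{whenever $(z-1)^2$ divides $p$ and $p'$.}
\]
The multiples of $(z-1)^2$ are dense in $\ell^2(\Z)$. So this form extends to a shift-invariant form of norm at most $2$ on $\ell^2(\Z)$. The matrix of the extension is $(\varphi_{i-l})$, for a sequence $\varphi$ with $\sum\varphi_k^2\le4$.

The fourth differences of $v-\varphi$ vanish, so $v-\varphi$ is a polynomial in $k$. It is bounded for $k<0$, hence constant. The constant is an integer, since $\varphi_k\to0$. It is zero, since any $T\ge5$ consecutive terms $v_k^2$ with $k<0$ have sum at most $4$. Thus $\sum_kv_k^2\le4$, contrary to the choice of $K$.

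\emph{Step 3: conclusion.} By \eqref{eq:window}, $c$ is bounded for large $j$. It is therefore periodic, and \eqref{eq:theta2} holds. Moreover, the exceptional poles contribute only a constant to \eqref{eq:partial}. So $\mu(\zeta)\ge0$ for $\zeta\ne1$. The number $\mu(1)$ is the mean of $c$, and $|\mu(1)|\le4/T$ by \eqref{eq:window}. As $T$ is arbitrary, $\mu_j(1)\to0$.
\end{proof}

\subsection{Positive elements of group rings}

Let $\Gamma$ be a finitely generated abelian group, written multiplicatively. We regard $\gamma=\sum\gamma(g)g\in\Z[\Gamma]$ as a function on the dual group, and call it \emph{positive} if this function is non-negative. Equivalently, $g\mapsto\gamma(g)$ is positive definite. For a subgroup $\Lambda$ and $h\in\Gamma$ put
\[
\gamma_{h\Lambda}=\sum_{g\in\Lambda}\gamma(hg)g\in\Z[\Lambda].
\]
Suppose that $\gamma$ is positive. Averaging over the characters of $\Gamma$ which extend a given character of $\Lambda$ shows that
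\begin{equation}\label{eq:coset}
|\gamma_{h\Lambda}|\le\gamma_\Lambda\qquad\text{on the dual of }\Lambda .
\end{equation}

We need the following theorem, which we state for cyclic groups only.

\begin{theorem}[Green and Sanders \cite{GS}]\label{thm:GS}
For every $C_0$ there is an $L$ with the following property. Every periodic integer sequence $c_k=\sum_\zeta\mu(\zeta)\zeta^{-k}$ with $\sum_\zeta|\mu(\zeta)|\le C_0$ is a sum of at most $L$ sequences of the form $\pm\mathbf 1_{a+r\Z}$, with $r\ge1$.
\end{theorem}

Say that sequences $c^{(j)}$ are \emph{modelled on} $(\Gamma,z,\gamma)$, where $z\in\Gamma$ and $\gamma\in\Z[\Gamma]$, if there are homomorphisms $\pi_j\colon\Gamma\to\Z/M_j\Z$ such that
\begin{itemize}
\item $\pi_j(z)=1$,
\item each $g\ne1$ satisfies $\pi_j(g)\neq0$ for all large $j$, and
\item $c^{(j)}_k=\sum\{\gamma(g):\pi_j(g)=k\bmod M_j\}$.
\end{itemize}

\begin{lemma}\label{lem:split}
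Let $c^{(j)}$ be asymptotically positive. Along a subsequence, $c^{(j)}$ is a sum of a fixed number of sequences, each modelled on some $(\Gamma,z,\gamma)$ with $\gamma$ positive and non-zero.
\end{lemma}

\begin{proof}
The sums $\sum_\zeta|\mu_j(\zeta)|$ are bounded. By Theorem~\ref{thm:GS} we may write $c^{(j)}=\sum_{i=1}^L\pm\mathbf 1_{a_i+r_i\Z}$, with $L$ and the signs independent of $j$. We may assume that each ratio $r_i/r_{i'}$ is either constant or has height tending to infinity. Group together the terms whose ratios are constant.

The sum over one group has the form $\sum_{i=1}^{L'}\eps_i\mathbf 1_{a'_i+M\Z}$. Here $M$ is the least common multiple of the moduli in the group, and $L'$ and $\eps_i=\pm1$ are independent of $j$. Let $\nu$ be the coefficient function $\mu$ of this sum. It is supported on the $M$-th roots of unity, and $|\nu|\le L'/M$. For two different groups,
\[
\sum_\zeta\min(|\nu(\zeta)|,|\nu'(\zeta)|)=O\Bigl(\frac{\gcd(M,M')}{\max(M,M')}\Bigr)\longrightarrow0 .
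\]
Also, with $\nu'$ running over the other groups,
\[
\operatorname{dist}(\nu(\zeta),[0,\infty))\le\operatorname{dist}(\mu_j(\zeta),[0,\infty))+\sum_{\nu'}\min(|\nu(\zeta)|,|\nu'(\zeta)|).
\]
Hence the sum over each group is asymptotically positive.

Fix a group, and map $\Z^{L'+1}$ to $\Z/M\Z$ by sending the basis vectors to $1,a'_1,\dots,a'_{L'}$. By a diagonal argument, we may assume that each vector lies in the kernel either for all large $j$ or for no large $j$. The vectors of the first kind form a finitely generated subgroup. Let $\Gamma$ be the quotient by this subgroup, let $z,g_1,\dots,g_{L'}$ be the images of the basis vectors, and let $\gamma=\sum\eps_ig_i$. For large $j$ the sum is modelled on $(\Gamma,z,\gamma)$.

Each finite matrix $(\gamma(h_ah_b^{-1}))_{a,b}$ is, for large $j$, a principal submatrix of the Toeplitz matrix of this sum. By asymptotic positivity it is positive semi-definite. Thus $\gamma$ is positive. We discard the groups for which $\gamma=0$.
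\end{proof}

\section{Proofs of Theorem~\ref{thm:near2} and Corollary~\ref{cor:conj}}\label{sec:near2}

We begin with the first two limits in Lemma~\ref{lem:four}. The last step of the proof is a simple case of Smyth's argument in \cite{Sm}.

\begin{proposition}\label{prop:rigid}
If $A=1-z^2$ or $A=1-z+z^2$, then for large $j$ the number $\theta_j$ is a root of some $x^n(x-2)+x^2-1$ or some $x^n(x-2)+x^2-x+1$, respectively.
\end{proposition}

\begin{proof}
Put $Q=1-2z$ and $\widetilde Q=z^2-2z$, and let
\[
W=\frac{Qf-A}{\widetilde Q-A^*f}=\frac{QB-AE}{\widetilde QE-A^*B}.
\]
On $\T$ the conjugate of $Qf-A$ is $(\widetilde Q-A^*f)/(z^2f)$, so $|W|=1$ there. As $A^*(0)=\pm1$, we can write $W=z^mW_1$ with $W_1\in\Z[[z]]$ and $W_1(0)\ne0$.

By Rouch\'e's theorem, $\widetilde QE-A^*B$ has at most two zeros in $\D$. This function converges to $(Q\widetilde Q-AA^*)/(2-z)$, whose numerator is $(1-z+z^2)^2$ or $-(1-z^2)^2$. So $W_1$ has at most two poles in $\D$, and they tend to $\T$.

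Let $B_2$ be the Blaschke product with these poles as its zeros, normalised by $B_2(0)>0$. Then $B_2(0)\to1$, and $B_1=W_1B_2$ is a Blaschke product. Hence $W_1(0)=\eps=\pm1$ for large $j$, and
\[
\|B_1-\eps B_2\|\le2\bigl(1-B_2(0)^2\bigr)^{1/2}\longrightarrow0 .
\]
If $W_1\ne\eps$, the first non-zero coefficient of $B_1-\eps B_2=(W_1-\eps)B_2$ has modulus at least $B_2(0)$. Therefore $W=\eps z^m$ for large $j$.

It follows that $(Q+\eps z^mA^*)f=A+\eps z^m\widetilde Q$. So $Q+\eps z^mA^*$ vanishes at $1/\theta$, that is, $\theta^{m+1}(\theta-2)+\eps A(\theta)=0$. The sign is determined by $\theta<2$.
\end{proof}

For the other two limits we must classify positive elements with small constant term. Let $\gamma\in\Z[\Gamma]$ be positive and non-zero. By the case of equality in the Cauchy--Schwarz inequality, $\Pi=\{g:|\gamma(g)|=\gamma(1)\}$ is a finite subgroup, and $g\mapsto\gamma(g)/\gamma(1)$ is a character of it. Put
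\[
e_\Pi=\sum_{g\in\Pi}\frac{\gamma(g)}{\gamma(1)}\,g .
\]

\begin{proposition}\label{prop:classify}
Let $z\in\Gamma$ have infinite order, and let $\Gamma_0$ be the subgroup of elements some positive power of which lies in $\langle z\rangle$. Let $\gamma\in\Z[\Gamma]$ be positive and put $\omega=\gamma_{\langle z\rangle}$.
\begin{enumerate}
\item If $\omega=1$, then $\gamma=e_\Pi$.
\item If $\omega=|1-z|^2$, then $\gamma=|1-z|^2e_\Pi$.
\item If $\omega=2$, then either $\gamma$ is supported on the torsion subgroup, or $\gamma=|1+\eps g|^2e_\Pi$ with $\eps=\pm1$ and $g$ of infinite order.
\item If $\omega=3-z-z^{-1}$, then either $\gamma$ is supported on $\Gamma_0$, or $\gamma=|1-z+\eps g|^2e_\Pi$ with $\eps=\pm1$ and $g\notin\Gamma_0$.
\end{enumerate}
\end{proposition}

We shall use a consequence of the Fej\'er--Riesz theorem. Suppose that $\sum_{|i|\le D}K_iw^i\ge0$ on $\T$, where $D\ge1$. Write this sum as $|\sum_{i=0}^Da_iw^i|^2$ and put $t^2=\sum_{0<i<D}|a_i|^2$, with $t\geq0$. Since $K_0=\sum|a_i|^2$ and $|K_D|=|a_0a_D|$, we obtain
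\begin{equation}\label{eq:fejer}
t^2\le K_0-2|K_D|,\qquad |K_i|\le t\,(K_0+2|K_D|)^{1/2}+t^2\quad(0<i<D).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:classify}(1)--(3)]
Part (1) follows from $|\gamma(g)|\le\gamma(1)=1$.

Suppose that $g$ has infinite order and that $\gamma_{\langle g\rangle}=|1+\eps g|^2$. By \eqref{eq:coset}, every $\gamma_{h\langle g\rangle}$ is divisible by $|1+\eps g|^2$. The quotient is an integer Laurent polynomial bounded by $1$ on $\T$, so it is $0$ or $\pm g^m$. Hence $\gamma=|1+\eps g|^2e_\Pi$. This proves (2).

In (3), let $g$ be an element of infinite order in the support of $\gamma$. Apply \eqref{eq:fejer} to $\gamma_{\langle g\rangle}$, with $K_0=2$ and $K_D\ne0$. We find $|K_D|=1$ and $t=0$. As $K_1\ne0$, this forces $D=1$. So $\gamma_{\langle g\rangle}=|1+\eps g|^2$, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classify}(4)]
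For $z\in\T$ write $s=|1-z|$, so that $\omega=1+s^2$ and $|1-z+z^2|=|1-s|(1+s)$. Let $\zeta=e^{i\pi/3}$, a point at which $s=1$. We record two facts about a polynomial $J\in\Z[z,z^{-1}]$.
\begin{enumerate}
\item[(a)] If $J(1)=0$ and $\|J\|^2<4$, then $J=0$ or $J=\pm z^a(1-z^m)$ with $m\geq1$.
\item[(b)] If $|J|\le2(1-s)^2$ on $\T$, then $J=0$.
\end{enumerate}
For (a), note that $\|J\|^2$ is even. In (b), $J$ is divisible by $(1-z+z^2)^2$, and the quotient is bounded by $2(1+s)^{-2}$. Since $|1-e^{i\pi v}|\ge2v$ for $0\le v\le1$, the quotient has squared norm at most $4\int_0^1(1+2v)^{-4}\,dv<1$. So it vanishes.

\emph{Step 1. If $g\notin\Gamma_0$ and $\gamma_{g\langle z\rangle}\ne0$, then $\gamma_{g\langle z\rangle}=\pm z^a(1-z)$ for some $a$, and $\gamma_{g^i\langle z\rangle}=0$ for $i\ge2$.}

The group $\Lambda=\langle z,g\rangle$ is free of rank two. Write $\gamma_\Lambda=\sum_{|i|\le D}K_i(z)g^i$, where $K_0=\omega$, $K_1\ne0$ and $K_D\ne0$. At $z=1$ this is a non-negative integer trigonometric polynomial in $g$ with constant term $1$. Hence $K_i(1)=0$ for $i\ne0$.

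By \eqref{eq:fejer} we have $|K_D|\le\omega/2$, so $\|K_D\|^2\le11/4$. By (a), $K_D=\pm z^a(1-z^m)$. Evaluating $|K_D|\le\omega/2$ at $e^{i\pi/m}$ gives $m=1$, and so $|K_D|=s$.

For $0<i<D$, the inequalities \eqref{eq:fejer} now give $|K_i|\le|1-s|(1+s)+(1-s)^2$. Thus $K_i=(1-z+z^2)J$, where $J(1)=0$ and
\[
|J|\le1+\frac{|1-s|}{1+s}<2\qquad\text{on }\T\setminus\{1\}.
\]
By (a), $J=0$. As $K_1\neq0$, we conclude that $D=1$. This proves Step 1.

Now assume that $\gamma$ is not supported on $\Gamma_0$, and take $g$ as in Step 1. After multiplying $g$ by a power of $z$, we have
\[
\gamma_\Lambda=\rho,\qquad\text{where }\rho=|1-z+w|^2,\quad w=\eps g,\quad\eps=\pm1 .
\]
The identity $\gamma=\rho\,e_\Pi$ follows from the next step.

\emph{Step 2. For every $h\in\Gamma$, the polynomial $K=\gamma_{h\Lambda}$ is $0$ or $\pm z^aw^b\rho$ for some $a,b$.}

Write $K=\sum_iK_i(z)w^i$. By \eqref{eq:coset}, $|K|\le\rho$ on $\T^2$. At most one of the elements $hg^i$ lies in $\Gamma_0$. So by Step 1, with at most one exception, each $K_i$ is either $0$ or of the form $\pm z^a(1-z)$. In the latter case $|K_i(\zeta)|=1$.

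Since $|K(\zeta,w)|\le|w+1-\zeta|^2$, the polynomial $K(\zeta,w)$ is divisible by $(w+1-\zeta)^2$. The quotient has coefficients in $\Z[\zeta]$ and is bounded by $1$ on $\T$. Hence it is $0$ or a unit times a power of $w$.

In the first case only the exceptional $K_i$ can be non-zero. It is then bounded by $\min_w\rho=(1-s)^2$, so $K=0$ by (b).

In the second case $K(\zeta,w)$ has three consecutive coefficients of moduli $1,2,1$, and no others. The middle one comes from the exceptional $K_i$. After multiplying $K$ by a signed monomial,
\[
K=(1-z^{-1})w+K_0(z)+\eta z^m(1-z)w^{-1},\qquad\eta=\pm1,\ m\in\Z,
\]
and $K(\zeta,w)=\rho(\zeta,w)$. In particular $\eta\zeta^m=1$. Put $z=\zeta e^{i\tau}$ with $\tau$ small, and put $w=e^{i\psi}(z-1)/s$. Then
\[
\rho=1+s^2-2s\cos\psi,\qquad K=K_0(z)-2se^{im\tau/2}\cos(\psi-m\tau/2).
\]
Subtract the values of $K$ at $\psi=0$ and $\psi=-\pi/2$, and use $|K|\le\rho$ at both points. This gives
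\[
2s\bigl(\cos(m\tau/2)+\sin(m\tau/2)\bigr)\le2s+2(1-s)^2 .
\]
As $1-s=O(\tau)$ and $\tau$ may have either sign, we get $m=0$, and hence $\eta=1$. Now $K-\rho$ depends on $z$ alone, so it is bounded by $2\min_w\rho=2(1-s)^2$. By (b), $K=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near2}]
It suffices to show that every sequence $\theta_j\to2$ as above has a subsequence on which the conclusion holds with a single interlacing pair or a single family. Indeed, there are only countably many pairs and families. If the theorem failed, we could choose $\theta_j\in(2-1/j,2)$ for which the conclusion fails when the first $j$ pairs and families are allowed.

By Lemma~\ref{lem:four} and Proposition~\ref{prop:rigid}, we may assume that $A=1$ or $A=1-z$. Let $c$ be given by Lemma~\ref{lem:two} or Lemma~\ref{lem:three}, and split it into pieces by Lemma~\ref{lem:split}.

A piece modelled on $(\Gamma,z,\gamma)$ converges pointwise to the non-zero positive definite sequence $\gamma(z^k)$. The spectral measures of these limits are positive and add up to an absolutely continuous measure. So none of the limits is periodic. Thus in each piece $z$ has infinite order, and $M_j\to\infty$.

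The polynomials $\omega=\gamma_{\langle z\rangle}$ of the pieces are non-negative, integral and non-zero. They add up to $2$ or to $3-z-z^{-1}$. Hence either there is one piece, or there are two, corresponding to
\[
2=1+1\qquad\text{or}\qquad3-z-z^{-1}=1+|1-z|^2 .
\]

For $\eps=\pm1$ let $e_{r,\eps}=\sum_{m\in\Z}\eps^mz^{mr}$, a formal series. For large $j$ the map $\pi_j$ is injective on $\Pi$. It therefore carries $e_\Pi$ to some $e_{r,\eps}$, with $r=M_j/|\Pi|\to\infty$. In the second alternatives of Proposition~\ref{prop:classify}(3) and (4), no element of $g\Pi$ lies in $\langle z\rangle$. So the distance from $\pi_j(g)$ to the multiples of $r$ tends to infinity.

By Proposition~\ref{prop:classify} we are left with the six cases below. In the first four, $a,b\to\infty$ and $\eps,\eta\in\{1,-1\}$, and the polynomials $\Phi_r,\Psi_r$ are evaluated at $\theta$.

\emph{Case 1: $A=1$ and $\sum c_kz^k=e_{a,\eps}+e_{b,\eta}$.} Equation \eqref{eq:theta2} reads
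\begin{equation}\label{eq:case1}
\frac{\eps}{\theta^a-\eps}+\frac{\eta}{\theta^b-\eta}=\frac{2-\theta}{\theta-1}.
\end{equation}
The right side is positive, so by symmetry we may take $\eps=1$. Clearing denominators gives
\[
\Psi_{a-1}\theta^{b-1}+\eta(\theta^{a-1}-1)/(\theta-1)=0 .
\]

\emph{Case 2: $A=1$ and $\sum c_kz^k=|1+\eps z^a|^2e_{a+b,\eps\eta}$.} Equation \eqref{eq:theta2} reads
\[
\frac{\eps\theta^b+\eta\theta^a+2\eps\eta}{\theta^{a+b}-\eps\eta}=\frac{2-\theta}{\theta-1}.
\]
Again we may take $\eps=1$, and then $\Phi_a\theta^{b-1}+\eta(\theta^a-\theta^{a-1}+1)=0$.

\emph{Case 3: $A=1-z$ and $\sum c_kz^k=e_{a,\eps}+|1-z|^2e_{b,\eta}$.} Equation \eqref{eq:theta3} reads
\[
\frac{\eps}{\theta^a-\eps}-\frac{(\theta-1)^2}{\theta}\,\frac{\eta}{\theta^b-\eta}=\theta-2 .
\]
The right side is negative, so $\eps=-1$ or $\eta=1$. Clearing denominators gives
\[
\theta^{a+b+1}(\theta-2)+\eta\theta^a-\eps(\theta-1)(\theta^{b+1}-\eta)=0 .
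\]
If $\eps=-1$, this is $\Phi_a\theta^{b+1}+\eta(\theta^a-\theta+1)=0$. If $\eta=1$, division by $\theta-1$ gives $\Psi_b\theta^a-\eps(\theta^{b+1}-1)=0$.

\emph{Case 4: $A=1-z$ and $\sum c_kz^k=|1-z+\eps z^a|^2e_{a+b,\eps\eta}$.} Equation \eqref{eq:theta3} reads
\[
\frac{(\theta-1)(\eta\theta^{a-1}-\eps\theta^b)+\eps\eta(3-\theta-\theta^{-1})}{\theta^{a+b}-\eps\eta}=\theta-2,
\]
that is,
\[
\theta^{a+b+1}(\theta-2)+(\theta-1)(\eps\theta^{b+1}-\eta\theta^a-\eps\eta)=0 .
\]
As $\theta<2$, we have $\eps=1$ or $\eta=-1$. If $\eps=1$, this is $\Phi_a\theta^{b+1}-\eta(\theta^a+1)(\theta-1)=0$. If $\eta=-1$, it is $\Phi_{b+1}\theta^a+\eps(\theta^{b+1}+1)(\theta-1)=0$.

In each of Cases 1--4, therefore, $\theta$ is regular.

\emph{Case 5: $A=1$, there is one piece, and $\gamma$ is supported on the torsion subgroup.} Let $p$ be the order of this subgroup. For large $j$, the map $\pi_j$ identifies it with $n\Z/M_j\Z$, where $n=M_j/p$. So $c$ is supported on $n\Z$, and $(c_{nk})_k$ is positive definite with period $p$. Along a subsequence, $(c_{nk})_k$ does not depend on $j$.

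The function $R_0=1+\sum_{k\ge1}c_{nk}z^k$ is a positive combination of functions $(\xi+z)/(\xi-z)$ with $\xi^p=1$. It therefore has a zero on $\T$ between any two consecutive poles, and by counting degrees it has no others. Write $R_0=U/V$ in lowest terms, with $V(0)=1$. Then $V$ divides $1-z^p$, the polynomial $U=VR_0$ is integral, and $U(0)=1$. By Kronecker's theorem, $(U,V)$ is an interlacing pair. Equation \eqref{eq:theta2} says that $(\theta-1)R_0(\theta^{-n})=1$.

\emph{Case 6: $A=1-z$, there is one piece, and $\gamma$ is supported on $\Gamma_0$.} Let $g_i$ run over the support of $\gamma$, and choose $m\geq1$ with $g_i^m\in\langle z\rangle$ for all $i$. Write $M=M_j$, and represent $\pi_j(g_i)$ by an integer $a_i\in[2,M+1]$. Then $ma_i$ differs from a multiple of $M$ by a constant. Moreover $a_i\to\infty$, because $g_i\ne z^k$ for $k\ge2$.

Along a subsequence we therefore have $M=mn+b$ and $a_i=l_in+b_i$, where $n\to\infty$, the integers $b,b_i,l_i$ are constant, and $1\le l_i\le m$. Equation \eqref{eq:theta3} becomes
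\[
(\theta-2)(\theta^M-1)=\sum_i\gamma(g_i)\theta^{M-a_i}.
\]
After multiplication by a fixed power of $\theta$, this is $F(\theta,\theta^n)=0$ for a fixed polynomial $F$ of the form \eqref{eq:family}. For large $n$ the polynomial $F(x,x^n)$ is non-zero. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $\xi_j\to\xi\in\D$, where $\xi_j$ is a conjugate of $\theta_j$ and the Pisot numbers $\theta_j\in(1,2)$ are distinct. As $\theta_j$ is a unit, $|\xi_j|\ge1/\theta_j$, and so $\xi\neq0$. We may assume that $(\theta_j)$ converges.

If the limit is $2$, then Lemma~\ref{lem:four} gives $A(\xi)=0$, but none of the four polynomials $A$ vanishes in $\D$. So the limit is less than $2$. By Theorem~\ref{thm:AT}, we may assume that $\theta_j$ is a root of a polynomial $x^{n_j}G+H$ from \eqref{eq:regular}, with $G$ and $H$ fixed and $n_j\to\infty$. Hence $H(\xi)=0$. The only such $H$ with a zero in $\D\setminus\{0\}$ are, up to sign, the stated trinomials.

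Conversely, let $H$ be one of these trinomials and let $\xi\in\D$ be a zero of $H$. For large $n$, the polynomial $F=x^n\Phi_r+H$ has a real root close to the Pisot root of $\Phi_r$. Its second highest coefficient is $-2$, while its coefficient of $x$ is $0$ or $-1$, so $F\ne\pm F^*$. By \eqref{eq:pyth} and Lemma~\ref{lem:construct}, all zeros of $F$ in $\D$ are conjugates of a Pisot number in $(1,2)$. By Hurwitz's theorem one of them tends to $\xi$ as $n\to\infty$. It differs from $\xi$, because $\Phi_r$ is irreducible of degree $r+1$ and so $\Phi_r(\xi)\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $H=x^2-1$ or $H=x^2-x+1$, and put $F=x^n(x-2)+H$. We have $F(2)=3$, and $F(x)<0$ for fixed $x\in(1,2)$ and large $n$. So $F$ has a root $\theta\in(1,2)$ which tends to $2$ as $n\to\infty$. By \eqref{eq:pyth} and Lemma~\ref{lem:construct}, for large $n$ this root is a Pisot number with $(u_1,u_2)=(2,3)$ or $(1,3)$, respectively. Different $n$ give different roots, since $\theta^n=H(\theta)/(2-\theta)$.

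It remains to check that regular numbers close to $2$ have $(u_1,u_2)=(2,4)$ or $(1,2)$. Consider a sequence of roots $\theta\to2$ of polynomials $x^nG+H$ from \eqref{eq:regular}. The pair $(G,H)$ cannot be constant along a subsequence, for then $n\to\infty$ and $G(2)=0$. So we may take $G=\Phi_r$ or $G=\Psi_r$ with $r\to\infty$. Then $G(\theta)/\theta^r\to0$, while $H(\theta)/\theta^r$ stays away from $0$. Hence $n\to\infty$ as well.

For the five kinds of polynomial $F$ in the first two lines of \eqref{eq:regular}, in the order listed, $F/(F(0)F^*)$ tends coefficientwise to $A/(1-2z)$ as $r,n\to\infty$, with
\[
A=1,\quad1-z,\quad1-z,\quad1-z,\quad1 .
\]
By \eqref{eq:pyth} and Lemma~\ref{lem:construct}, this quotient is $f_\theta$. For the roots of $\Phi_r$ and $\Psi_r$ themselves we obtain $A=1-z$ and $A=1$, respectively. This proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
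The equations in Theorem~\ref{thm:near2}(1)--(3) correspond to the polynomials
\[
(x-2)y+x^2-1,\qquad(x-2)y+x^2-x+1,\qquad(x-1)U^*(y)-V^*(y),
\]
all of which have the form \eqref{eq:family}. The result follows from Theorems~\ref{thm:AT} and~\ref{thm:near2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The proof of part (1) gives two new irregular numbers of degree at most $n+1$ for every large $n$. This is the lower bound.

For the upper bound, fix one of the finitely many polynomials $F$ from part (2). Let $\theta\in(3/2,2)$ be a Pisot number of degree at most $d$, with minimal polynomial $P$, such that $F(\theta,\theta^n)=0$. By \eqref{eq:family}, $2-\theta\le C_F(2/3)^n$ for a constant $C_F$. On the other hand,
\[
1\le|P(2)|\le(2-\theta)3^{d-1}.
\]
Thus $n=O(d)$. By Descartes' rule of signs, the number of positive roots of a non-zero polynomial $F(x,x^n)$ is bounded independently of $n$. So each family contributes $O(d)$ numbers. Only finitely many irregular numbers are at most $3/2$, and the upper bound follows.
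\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
For $b>a\ge4$ let $F=\Psi_{a-1}x^{b-1}+(x^{a-1}-1)/(x-1)$, so that
\[
(x-1)F=x^{a+b}-2x^{a+b-1}+x^{b-1}+x^{a-1}-1 .
\]
This polynomial is negative at $7/4$ and positive at $2$, and $F\ne\pm F^*$. By \eqref{eq:pyth} and Lemma~\ref{lem:construct}, $F$ has a Pisot root $\theta\in(7/4,2)$. This root is regular, has degree at most $a+b-1$, and satisfies \eqref{eq:case1} with $\eps=\eta=1$.

If $a<a'<b'$, then
\[
\frac1{\theta^{a'}-1}+\frac1{\theta^{b'}-1}\le\frac{\theta^{-1}+\theta^{-2}}{\theta^a-1}<\frac1{\theta^a-1}.
\]
So $\theta$ determines $a$ through \eqref{eq:case1}, and then it determines $b$. There are $d^2/4-O(d)$ pairs with $b>a\ge4$ and $a+b-1\le d$, which completes the proof.
\end{proof}

\end{document}
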